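\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Harnack inequalities for inverse concave speeds]{Harnack inequalities for inverse concave speeds on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fully nonlinear curvature flows, Harnack estimates, inverse concavity}

\begin{abstract}
We prove a differential Harnack inequality, independent of the initial data, for strictly convex hypersurfaces of the sphere contracting by the $p$-th power of any inverse concave curvature function, $0<p<1$. The range of $p$ is optimal: for $p\geq1$ there are inverse concave speeds that satisfy no such inequality. We also obtain the Euclidean constant $p/(p+1)$ well beyond convex speeds, show that for every $p>0$ it fails for some inverse concave speed, and find the optimal bonus term for small powers of the mean curvature.
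\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, let $M^n$ be closed and connected, and let $x\colon M^n\times[0,T)\to\Sph^{n+1}$ be a smooth family of strictly convex embeddings into the unit sphere with
\begin{equation}\label{flow}
\partial_tx=-F\nu,\qquad F=f^p,\quad p>0.
\end{equation}
Here $\nu$ is the outer normal, and the \emph{curvature function} $f\in C^\infty(\Gamma_+)$ is a positive, symmetric, strictly monotone, $1$-homogeneous function of the principal curvatures $\ka_1\leq\dots\leq\ka_n$. With $(b^{ij})$ the inverse of the second fundamental form, put
\[
Q=\partial_tF-b^{ij}\nabla_iF\nabla_jF.
\]
In Euclidean space, Andrews \cite{An94} proved
\begin{equation}\label{andrews}
Q+\frac{pF}{(p+1)t}\geq0
\end{equation}
for all $p>0$ and all \emph{inverse concave} $f$, that is, whenever $f_*(r)=1/f(r_1^{-1},\dots,r_n^{-1})$ is concave. On the sphere, Bryan, Ivaki and Scheuer \cite{BIS1} proved \eqref{andrews} for convex $f$ and $p\leq1$. This paper asks how much of Andrews' class admits a Harnack inequality on the sphere.

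The following scale joins the two hypotheses. For $q\in[-1,1]\setminus\{0\}$, call $f$ \emph{$q$-convex} if
\[
z\mapsto\tfrac1q\,f\big(z_1^{1/q},\dots,z_n^{1/q}\big)^q\quad\text{is convex on }\Gamma_+,
\]
and call $f$ \emph{$0$-convex} if $\log f(e^{z_1},\dots,e^{z_n})$ is convex. Then $1$-convex means convex, $(-1)$-convex means inverse concave, and the condition weakens as $q$ decreases; see \eqref{qconv}. The power mean $(\frac1n\sum\ka_i^q)^{1/q}$ is $q$-convex, and the roots of the elementary symmetric polynomials are $0$-convex.

\begin{theorem}\label{main}
Let $x$ be a strictly convex solution of \eqref{flow}, and let $t\in(0,T)$.
\begin{enumerate}
\item[(i)] If $0<p<1$ and $f$ is inverse concave with $f(1,\dots,1)=1$, then
\[
Q+\frac{C_p}{t}\Big(1+t^{-\frac1{1-p}}\Big)F>0,
\]
where $C_p$ depends only on $p$.
\item[(ii)] If $0<p<1$ and $f$ is $q$-convex with $q>-1$, then
\[
Q+\max\Big\{\frac p{p+1},\frac{p(1-q)}{2(1-p)(1+q)}\Big\}\frac Ft>0.
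\]
\item[(iii)] If $0<p\leq1$ and $f$ is $q$-convex with $q\geq-\min\big\{\frac13,\frac{1-p}{1+p}\big\}$, then
\[
Q+\frac{pF}{(p+1)t}>0.
\]
\item[(iv)] If $0<p<1$ and $f=H$ is the mean curvature, then
\[
Q-\lambda pH^{2p-1}+\frac{pH^p}{(p+1)t}>0,\qquad
\lambda=\begin{cases}\frac{2n}{p+1},&p\leq\frac{2n+1}{4n-1},\\[2pt] \frac1{2p-1},&p>\frac{2n+1}{4n-1}.\end{cases}
\]
In the first case $\lambda$ cannot be increased.
\end{enumerate}
\end{theorem}

Part (iii) contains the general inequality of \cite[Theorem 1]{BIS1} on the sphere. Part (iv) improves the coefficient $\lambda=n$ obtained there for $p<\frac12+\frac1{2n}$, and agrees with \cite{BIS1} for the remaining $p<1$.

One would like Andrews' theorem to hold on the sphere without change. It does not, for any $p$, and the restriction $p<1$ in (i) and (ii) is necessary.

\begin{theorem}\label{counter}
Let $n\geq2$ and $-1\leq q<0$.
\begin{enumerate}
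\item[(i)] There is a $q$-convex $f$ such that, for all $p\geq1$ and $t_0,C>0$, some strictly convex solution of \eqref{flow} has $Q<-CF$ at a point at time $t_0$.
\item[(ii)] Let $p=1$, let $f$ be the power mean of exponent $q$, and let $n\geq n_0(q)$. For every $t_0>0$, some strictly convex solution has $Q<-F$ at a point at time $t_0$. In particular, \eqref{andrews} fails for the harmonic mean curvature flow in high dimensions.
\item[(iii)] If $0<p<1$ and $q<-\frac12$, then \eqref{andrews} fails for some $q$-convex $f$ and some strictly convex solution.
\end{enumerate}
\end{theorem}

Say that $F$ \emph{admits a Harnack inequality} if there is a function $C\colon(0,\infty)\to\R$ such that $Q+C(t)F\geq0$ on all strictly convex solutions. Our evolution equations also cover $0$-convex $f$ when $p\geq1$ (Proposition \ref{zero}). Together with Theorems \ref{main}(i) and \ref{counter}(i), this settles the existence question on the whole scale.

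\begin{corollary}\label{dichotomy}
Let $n\geq2$, $p>0$ and $-1\leq q\leq1$. The speed $f^p$ admits a Harnack inequality on $\Sph^{n+1}$ for every $q$-convex $f$ if and only if $p<1$ or $q\geq0$.
\end{corollary}

For $p=1$, the hypothesis $q\geq0$ in Theorem \ref{main}(iii) is therefore optimal. For $p<1$ two questions remain open. The exact threshold for \eqref{andrews} is only located between $-\frac12$ and $-\min\{\frac13,\frac{1-p}{1+p}\}$, and we do not know whether the coefficient in Theorem \ref{main}(i) can be replaced by $C_p/t$.

Differential Harnack inequalities go back to Li and Yau \cite{LY}. For Euclidean hypersurfaces they were found by Chow \cite{Ch}, Hamilton \cite{Ha} and Andrews \cite{An94}, and Bourni and Langford \cite{BL} derived them from power concavity of the arrival time. On the sphere, curve shortening and mean curvature flow were treated in \cite{BLo,BI} before \cite{BIS1}, and other ambient spaces in \cite{BIS2}. Bryan, Kr\"oner and Scheuer \cite{BKS} allowed $p>1$ for solutions satisfying a pinching condition and found a bonus term for $p=1$. The factor $2/(p+1)$ of Theorem \ref{main}(iv) occurs as a constraint in their criterion for constant bonus terms. All of these results for contracting flows on the sphere require $f$ to be convex.

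The ambient curvature contributes to the evolution of $Q$ a term linear in the variation of the second fundamental form. For $q>-1$ we absorb it at the price of a term involving $F/\ka_1$, and then estimate $Q/F$ and $F/\ka_1$ together. For $q=-1$ nothing is left to absorb it with, and we perturb Hamilton's quadratic form instead. In both arguments we choose the first derivatives of a test vector, an idea taken from Andrews' tensor maximum principle \cite{An07}. The counterexamples are thin lenses which barely move for some time, then accelerate, and then slow down as if the flow had just started.

Section \ref{sec:prelim} fixes notation. Sections \ref{sec:basic} and \ref{sec:mainev} contain the evolution equations, Section \ref{sec:harnack} proves Theorem \ref{main}, and Section \ref{sec:counter} proves Theorem \ref{counter}.

\section{Preliminaries}\label{sec:prelim}

Let $g$ be the induced metric and $h$ the second fundamental form. Write $F^{ij}$ and $F''$ for the first and second derivatives of $F$ with respect to $h$, and $\Box=F^{ij}\nabla^2_{ij}$. At a given point we use an orthonormal frame $(E_i)$ with $h_{ij}=\ka_i\delta_{ij}$, so that $F^{ij}=a_i\delta_{ij}$ with $a_i>0$. Put $F_i=\nabla_iF$ and
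\begin{gather*}
w_i=\frac{a_i\ka_i}F,\qquad s_i=\frac F{\ka_i},\qquad S=s_1,\qquad u=\frac QF,\\
\sigma=\sum a_i=\sum w_is_i,\qquad N=\sum a_i\ka_i^2.
\end{gather*}
By homogeneity $\sum w_i=p$, and hence $\sigma\leq pS$. For $e\in\R^n$ let
\[
\Var(e)=\sum w_ie_i^2-\frac1p\Big(\sum w_ie_i\Big)^2\geq0.
\]
Set $\phi(z)=\log F(e^{z_1},\dots,e^{z_n})$, so that $\partial_i\phi=w_i$. Differentiating twice shows that $f$ is $q$-convex if and only if
\begin{equation}\label{qconv}
D^2\phi(e,e)\geq q\Var(e)\qquad\text{for all }e\in\R^n.
\end{equation}

For a symmetric matrix $\xi$ we have \cite[Theorem 5.1]{An07}
\[
F''(\xi,\xi)=\sum_{k,j}\frac{\partial^2F}{\partial\ka_k\partial\ka_j}\xi_{kk}\xi_{jj}+\sum_{k\neq j}d_{kj}\xi_{kj}^2,\qquad d_{kj}=\frac{a_k-a_j}{\ka_k-\ka_j},
\]
where $d_{kj}$ is extended continuously to $\ka_k=\ka_j$.

\begin{lemma}\label{algebra}
Let $f$ be $q$-convex and $\xi$ symmetric, and put $e_k=\xi_{kk}/\ka_k$ and $\ell=\sum w_ke_k$. Then
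\begin{equation}\label{quad}
F''(\xi,\xi)+2\sum_{k,j}\frac{a_k}{\ka_j}\xi_{kj}^2\geq F\Big(\frac{p+1}p\ell^2+(1+q)\Var(e)\Big).
\end{equation}
If $q>-1$ and $\theta=1/(1+q)$, then for all $y\in\R^n$
\begin{equation}\label{cov}
(1+q)\Var(e)-4\sum w_ke_ky_k\geq-\frac{4\ell}p\sum w_ky_k-4\theta\Var(y).
\end{equation}
\end{lemma}

\begin{proof}
The diagonal entries contribute $F(D^2\phi(e,e)+\ell^2+\sum w_ke_k^2)$ to the left side of \eqref{quad}. By \eqref{qconv} this is at least the right side. The other entries contribute nonnegative terms, because $f_*$ is symmetric and concave and so
\[
d_{kj}+\frac{a_k}{\ka_j}+\frac{a_j}{\ka_k}=\frac{a_k\ka_k^2-a_j\ka_j^2}{\ka_k\ka_j(\ka_k-\ka_j)}\geq0.
\]
Inequality \eqref{cov} is a rearrangement of $\Var(e-2\theta y)\geq0$.
\end{proof}

\section{Basic evolution equations}\label{sec:basic}

Let $D_t$ be the time derivative on tensors induced by $D_t\omega_i=\partial_t\omega_i+Fh_i^j\omega_j$. Since $\partial_tg=-2Fh$, we have $D_tg=0$. Define
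\[
\cL=D_t-\Box-(N+\sigma),\qquad \cD=\partial_t-\Box-\frac2FF^{ij}\nabla_iF\nabla_j.
\]
The standard evolution equations \cite[Section 3]{BIS1} read $\cL F=0$ and
\begin{align}
D_th&=\nabla^2F+Fh^2+Fg,\label{Dth}\\
\cL h_{ij}&=F''(\nabla_ih,\nabla_jh)+(1-p)F(h^2)_{ij}+(p+1)Fg_{ij}-2\sigma h_{ij}.\label{Lh}
\end{align}
In particular $\cL(Fv)=F\cD v$ for functions $v$.

\begin{lemma}\label{basic}
We have
\begin{align*}
\cL\nabla_iF&=F''(\nabla_ih,D_th)+2F\sum_ka_k\ka_k\nabla_ih_{kk}\\
&\quad+\big((1-p)F\ka_i+a_i(1+\ka_i^2)-\sigma\big)F_i,\\
\cL\,\partial_tF&=F''(D_th,D_th)+4F\sum a_k\ka_kD_th_{kk}-2F^2\sum a_k\ka_k^3-2pF^3\\
&\quad+(1-p)F|\nabla F|^2+2\sum a_k\ka_kF_k^2.
\end{align*}
\end{lemma}

\begin{proof}
Differentiate $\partial_tF=F^{kl}(\nabla^2F+Fh^2+Fg)_{kl}$ in space and in time. For the first formula, the Ricci identity and the Gauss equation give
\[
F^{kl}\nabla_i\nabla^2_{kl}F=\Box\nabla_iF-\sum_{k\neq i}a_k(1+\ka_i\ka_k)F_i.
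\]
For the second, the Christoffel symbols have time derivative $-F\nabla^kh_{ij}-h_i^kF_j-h_j^kF_i+h_{ij}\nabla^kF$. Hence
\[
F^{kl}D_t\nabla^2_{kl}F=\Box\partial_tF+2F\sum a_k\ka_k\nabla^2_{kk}F+(1-p)F|\nabla F|^2+2\sum a_k\ka_kF_k^2,
\]
and we eliminate $\nabla^2_{kk}F$ by \eqref{Dth}.
\end{proof}

We use test vectors as follows. Let $\Psi$ be a function of a space-time point and a tangent vector, and suppose $\partial_V\Psi=0$ at a given point and vector $V$. For any matrix $\Gamma$, extend $V$ to a local field with $\nabla_kV_j=\Gamma_{kj}$ at that point. There the chain rule gives
\begin{equation}\label{chain}
\cL\big(\Psi(V)\big)=(\cL\Psi)(V)-2\sum_{k,j}a_k\Gamma_{kj}\nabla_k\partial_{V_j}\Psi-\sum_ka_k\,\partial_V^2\Psi(\Gamma_k,\Gamma_k),
\end{equation}
where $\Gamma_k=\nabla_kV$, and $\cL\Psi$ and $\nabla_k$ are computed with $V$ held parallel.

\section{Main evolution equations}\label{sec:mainev}

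Let $\alpha$ be a constant with $0\leq\alpha<\ka_1$, and consider
\[
\Psi(V)=\partial_tF+2\nabla_VF+h(V,V)-\alpha(|V|^2+F^2),\qquad u_\alpha=\frac1F\min_V\Psi(V).
\]
The function $u_\alpha$ is smooth, $u_0=u$, and $u_\alpha\leq u$. At a given point the minimizer satisfies $F_i=-(\ka_i-\alpha)V_i$. Put $\xi=D_th+\nabla_Vh$, and define $e$ and $\ell$ as in Lemma \ref{algebra}. Then
\[
\ell=\frac{\partial_tF+\nabla_VF}F=u_\alpha+\alpha F.
\]

\begin{lemma}\label{master}
For every matrix $\Gamma$,
\begin{equation}\label{mastereq}
\begin{split}
F\cD u_\alpha&\geq F''(\xi,\xi)+4F\sum a_k\ka_k\xi_{kk}-2F^2\sum a_k\ka_k^3-2pF^3\\
&\quad-4\sum_{k,j}a_k\Gamma_{kj}\big(\xi_{kj}-F(1+\ka_k^2)\delta_{kj}\big)-2\sum_{k,j}a_k(\ka_j-\alpha)\Gamma_{kj}^2\\
&\quad-\alpha(N+\sigma)F^2+\sum c_iV_i^2,
\end{split}
\end{equation}
where
\[
c_i=(p+1)F+(1-p)\alpha^2F+\alpha(N-\sigma)-2(1+\alpha^2)a_i(\ka_i-\alpha).
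\]
\end{lemma}

\begin{proof}
For any extension of $V$, the function $\Psi(V)$ touches $Fu_\alpha$ from above, so $F\cD u_\alpha\geq\cL(\Psi(V))$ at the point. By \eqref{Dth} and the Codazzi equations, the last two terms of \eqref{chain} form the second line of \eqref{mastereq}. Put $W_i=F_i+\ka_iV_i$. By \eqref{Lh} and Lemma \ref{basic}, $(\cL\Psi)(V)$ is the first line of the right side of \eqref{mastereq} plus
\begin{align*}
&(1-p)F|W|^2+2\sum a_iF_i(\ka_iW_i+V_i)-2\sigma\langle V,W\rangle+(p+1)F|V|^2\\
&\quad+\alpha(N+\sigma)(|V|^2-F^2)+2\alpha\sum a_iF_i^2.
\end{align*}
Substituting $W=\alpha V$ and $F_i=-(\ka_i-\alpha)V_i$ gives the third line.
\end{proof}

\begin{proposition}\label{evalpha}
If $0<p\leq1$, $f$ is inverse concave, $0<\alpha\leq\sqrt{p/2}$ and $\alpha<\ka_1$, then
\[
\cD u_\alpha\geq2u_\alpha^2-\frac{9\sigma^2}{4p\alpha^2}.
\]
\end{proposition}

\begin{proof}
We have $a_i(\ka_i-\alpha)\leq\sum a_k(\ka_k-\alpha)=pF-\alpha\sigma$. Also $N\geq2\alpha pF-\alpha^2\sigma$, since $\sum a_k(\ka_k-\alpha)^2\geq0$. Therefore
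\[
c_i\geq(1+\alpha^2)\big((1-p)F+\alpha\sigma\big)\geq0.
\]
Choose $\Gamma_{kj}=F\ka_k\delta_{kj}-\xi_{kj}/\ka_j$. The second line of \eqref{mastereq} becomes
\[
2\sum a_k(\ka_j+\alpha)\Gamma_{kj}^2+4F\sum a_k\Gamma_{kk}.
\]
Expanding $2\sum a_k\ka_j\Gamma_{kj}^2$ and using \eqref{quad}, we obtain
\[
F\cD u_\alpha\geq\frac{p+1}pF\ell^2-2pF^3-\alpha(N+\sigma)F^2+2\alpha\sum a_k\Big(\Gamma_{kk}+\frac F\alpha\Big)^2-\frac{2\sigma F^2}\alpha.
\]
With $m=pF/\alpha-\ell$ we have $\sum a_k\ka_k(\Gamma_{kk}+F/\alpha)=F(N+m)$. By the Cauchy--Schwarz inequality,
\[
\sum a_k\Big(\Gamma_{kk}+\frac F\alpha\Big)^2\geq\frac{F^2(N+m)^2}N\geq F^2(N+2m).
\]
Since $(p+1)/p\geq2$ and $\alpha\leq1$, it follows that
\[
\cD u_\alpha\geq2\ell^2-4\alpha F\ell+2pF^2-\frac{3\sigma F}\alpha=2u_\alpha^2+2(p-\alpha^2)F^2-\frac{3\sigma F}\alpha.
\]
Use $2(p-\alpha^2)\geq p$ and minimize over $F$.
\end{proof}

From now on $V_i=-F_i/\ka_i$, which is the minimizer for $\alpha=0$.

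\begin{proposition}\label{evu}
Let $p>0$, let $f$ be $q$-convex with $q>-1$, and put $\theta=1/(1+q)$. Then
\[
\cD u\geq\frac{p+1}pu^2-\frac4pu\sigma+\frac{4\theta}p\sigma^2-(4\theta-2)\sigma S+R_u,
\]
where $R_u=2pF^2+\sum(p+1-2w_i)V_i^2$. If $p\leq1$, then $R_u>(1-p)|V|^2$.
\end{proposition}

\begin{proof}
Take $\alpha=0$ and $\Gamma_{kj}=-\big(\xi_{kj}-F(1+\ka_k^2)\delta_{kj}\big)/\ka_j$ in \eqref{mastereq}. Its second line is then $2\sum a_k\ka_j\Gamma_{kj}^2$. Expanding this and using \eqref{quad} gives
\[
\cD u\geq\frac{p+1}pu^2+(1+q)\Var(e)-4\sum w_ks_ke_k+2\sum w_ks_k^2+R_u.
\]
Apply \eqref{cov} with $y=s$, and use $\theta\geq\frac12$ and $\sum w_ks_k^2\leq\sigma S$. The last claim follows from $w_i\leq p$.
\end{proof}

The function $S=F/\ka_1$ need not be smooth, so we work with a lower support function.

\begin{proposition}\label{evS}
Let $p>0$ and let $f$ be $q$-convex. Near any point there is a smooth function $\tilde S\leq S$, equal to $S$ at that point, for which the following hold there.
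\begin{enumerate}
\item[(a)] If $p\leq1$ and $\nabla\tilde S=0$, then $\cD\tilde S\leq-(1-p)(S^2+F^2)$.
\item[(b)] If $q>-1$ and $\theta=1/(1+q)$, then $\cD\tilde S\leq2\sigma S-(p+1)S^2-R_S$, where
\[
R_S=(1-p)F^2+2\sum w_kV_k^2+\frac{p+1-4w_1-4\theta w_1(p-w_1)}pV_1^2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\Psi(Y)=h(Y,Y)-2F|Y|$ has minimum $-FS$, attained at $Y=SE_1$. Extend this vector with $\nabla_kY_j=\Gamma_{kj}$, and put $\tilde S=-\Psi(Y)/F$. Now let $\xi=S\nabla_1h$, with $e$ and $\ell$ as in Lemma \ref{algebra}, so that $\ell=F_1/\ka_1=-V_1$. By \eqref{Lh} and \eqref{chain},
\[
-\cD\tilde S=(1-p)F^2+(p+1)S^2-2\sigma S+G/F,
\]
where
\[
G=F''(\xi,\xi)-4\sum_{k,j}a_k\Gamma_{kj}(\xi_{kj}-F_k\delta_{j1})-2\sum_ka_k\Big(\ka_1\Gamma_{k1}^2+\sum_{j>1}(\ka_j-\ka_1)\Gamma_{kj}^2\Big).
\]
Choose $\Gamma_{k1}=-(\xi_{k1}-F_k)/\ka_1$ for all $k$, and $\Gamma_{kj}=-\xi_{kj}/\ka_j$ for $k,j>1$. Each of the latter entries contributes at least $2a_k\xi_{kj}^2/\ka_j$.

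For $k>1$, the index pairs $(1,k)$ and $(k,1)$ contribute
\[
2d_{1k}\xi_{1k}^2+\frac{2a_k}{\ka_1}(\xi_{1k}-F_k)^2-4a_1\Gamma_{1k}\xi_{1k}-2a_1(\ka_k-\ka_1)\Gamma_{1k}^2.
\]
If $\ka_k>\ka_1$, the choice $\Gamma_{1k}=-\xi_{1k}/(\ka_k-\ka_1)$ turns this into
\[
2a_k\Big(\frac{\xi_{1k}^2}{\ka_k-\ka_1}+\frac{(\xi_{1k}-F_k)^2}{\ka_1}\Big)\geq\frac{2a_kF_k^2}{\ka_k}=2Fw_kV_k^2.
\]
If $\ka_k=\ka_1$, the same lower bound is immediate when $\xi_{1k}=0$, and otherwise we achieve it by taking $-\Gamma_{1k}\xi_{1k}$ large.

The pair $(1,1)$ contributes $2Fw_1(e_1-\ell)^2$ in addition to its part of $F''$. Applying \eqref{quad} to $\xi$ with the entries $\xi_{1k},\xi_{k1}$, $k>1$, set to zero, we find
\[
\frac GF\geq\frac{p+1}p\ell^2+(1+q)\Var(e)-4w_1e_1\ell+2\sum_{k=1}^nw_kV_k^2.
\]
Part (b) follows from \eqref{cov} with $y=(\ell,0,\dots,0)$. For (a), the identity $\nabla_1\tilde S=S(F_1-\xi_{11})/F$ gives $e_1=\ell$. Hence $G/F\geq(\frac{p+1}p-2w_1)\ell^2\geq0$, and we conclude by $\sigma\leq pS$.
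\end{proof}

\section{Harnack inequalities}\label{sec:harnack}

If a smooth function is nonnegative for $t\leq t_0$ near a point and vanishes there at time $t_0$, then $\cD$ of it is nonpositive at that point. Each maximum principle argument below contradicts this fact. We begin with the estimate that distinguishes $p<1$.

\begin{lemma}\label{pinch}
If $0<p<1$ and $f$ is inverse concave, then $(1-p)tS<1$.
\end{lemma}

\begin{proof}
At a first point of equality, $1-(1-p)t\tilde S$ has a zero minimum, so $\nabla\tilde S=0$. Proposition \ref{evS}(a) gives $\cD(t\tilde S)\leq S-(1-p)t(S^2+F^2)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Since $F\geq\ka_1^p$, Lemma \ref{pinch} gives $\ka_1>((1-p)t)^{1/(1-p)}$. Fix $t_0\in(0,T)$ and put
\[
\alpha=\min\Big\{\sqrt{p/2},\ \big((1-p)t_0/2\big)^{\frac1{1-p}}\Big\},\qquad A=\frac3{(1-p)t_0\alpha}.
\]
On $[t_0/2,t_0]$ we have $\ka_1>\alpha$ and $\sigma\leq2p/((1-p)t_0)$. Thus $\cD u_\alpha\geq2u_\alpha^2-A^2$ by Proposition \ref{evalpha}. The function $u_\alpha+A+(2t-t_0)^{-1}$ tends to $+\infty$ uniformly as $t\downarrow t_0/2$. At a first zero, $\cD$ of it would be at least
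\[
2\big(A+(2t-t_0)^{-1}\big)^2-A^2-2(2t-t_0)^{-2}>0.
\]
Hence $u\geq u_\alpha>-A-1/t_0$ at time $t_0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $C$ be the stated maximum. At a first zero of $u+C/t$, Proposition \ref{evu} gives
\[
\cD\Big(u+\frac Ct\Big)>\frac C{t^2}\Big(\frac{p+1}pC-1\Big)+\sigma\Big(\frac{4C}{pt}-\frac{2(1-q)}{1+q}S\Big).
\]
Both terms are nonnegative, the second by Lemma \ref{pinch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We may take $q=-\min\{\frac13,\frac{1-p}{1+p}\}$. With $\gamma=\max\{2p-1,0\}$, the number $\theta=1/(1+q)$ satisfies
\begin{equation}\label{theta}
3-2\theta=\frac\gamma p,\qquad\theta(1+\gamma)\geq p+1,\qquad 2p\theta\leq p+1.
\end{equation}
Put
\[
\tau=(p+1)t,\quad X=\tau S,\quad Y=\frac{\tau u}p,\quad\Sigma=\frac{\tau\sigma}p,\quad\varphi(X)=\frac{(X-1)_+^2}{1+\gamma X}.
\]
We prove the stronger inequality $\chi:=Y+1-\varphi(X)>0$. Initially $\chi=1$. Suppose $\chi$ has a first zero, at which $X=X_0$. Since $\varphi$ is $C^1$, convex and nondecreasing, the smooth function
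\[
\tilde\chi=Y+1-\varphi(X_0)-\varphi'(X_0)(\tau\tilde S-X_0)
\]
touches $\chi$ from above there. At this point Propositions \ref{evu} and \ref{evS}(b) give
\begin{equation}\label{chi}
t\,\cD\tilde\chi\geq P+\frac{4\theta\Sigma^2-2B\Sigma}{p+1}+\frac{\tau^2}{p(p+1)}\big(R_u+p\varphi'R_S\big),
\end{equation}
where
\[
P=Y+Y^2+X(X-1)\varphi',\qquad B=2Y+(2\theta-1)X+pX\varphi'.
\]
It suffices to show that the right side of \eqref{chi} is positive. If $X\leq1$, then $Y=-1$, $\varphi'=0$, $P=0$ and $B\leq0$, so this follows from $R_u>0$.

Let $X>1$ and put $r=(X-1)/(1+\gamma X)$. Then
\[
Y+1=(X-1)r,\qquad\varphi'=r(2-\gamma r),\qquad(X-1)(1+r)=(1+\gamma)Xr.
\]
Substituting, and using the first relation in \eqref{theta}, we get
\[
P=(1+\gamma)X^2r^2,\qquad B=X\Big(2(p+1)r-\frac\gamma p(1-pr)^2\Big)\leq2(p+1)Xr.
\]
So the first two terms on the right of \eqref{chi} add up to at least
\[
\Big(1+\gamma-\frac{p+1}\theta\Big)X^2r^2\geq0.
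\]

For the last term, note that $(1-p)X\leq1+p$. This is Lemma \ref{pinch} if $p<1$ and is trivial if $p=1$. As $2p-1\leq\gamma\leq p$, we deduce $r\leq1/p$ and then
\[
0\leq p\varphi'\leq2-\frac\gamma p\leq\frac1p.
\]
Since $R_u>0$, it remains to check that $pR_u+R_S>0$. Its coefficient of $F^2$ is positive, and its coefficients of $V_k^2$ for $k>1$ are nonnegative. Write $w_1=p(1-\delta)$ with $0\leq\delta\leq1$. By the last relation in \eqref{theta}, the coefficient of $V_1^2$ is at least
\begin{multline*}
p(p+1)+\frac{p+1}p+(2p-2p^2-4)(1-\delta)-2(p+1)\delta(1-\delta)\\
=\frac{(1-p)^3}p+2(1-p)^2\delta+2(p+1)\delta^2,
\end{multline*}
which is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Here $a_i=pH^{p-1}$. The function $\zeta=\lambda pH^{p-1}=\lambda\sigma/n$ is a multiple of $F^{1-1/p}$, so $\cL F=0$ gives
\begin{align*}
-\cD\zeta&=\frac{1-p}p(N+\sigma)\zeta-\frac{\lambda(1-p)(2p-1)}{p^2}\sum w_i^2V_i^2\\
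&\geq\frac{1-p}p\sigma\zeta-(1-p)|V|^2,
\end{align*}
because $\lambda(2p-1)\leq1$. Let $\tau=(p+1)t$. At a first zero of $u-\zeta+p/\tau$, Proposition \ref{evu} with $\theta=\frac12$ yields
\[
\cD\Big(u-\zeta+\frac p\tau\Big)>\big(2\sigma-(p+1)\zeta\big)\Big(\frac2\tau+\frac{\sigma-\zeta}p\Big).
\]
The first factor is nonnegative since $\lambda\leq2n/(p+1)$. So is the second, since $\zeta-\sigma\leq\frac{1-p}{1+p}\sigma\leq p/\tau$ by Lemma \ref{pinch}. This proves the inequality.

Geodesic spheres with principal curvature $\ka$ satisfy $\ka'=(1+\ka^2)(n\ka)^p$ and $u=(1+\ka^2)\sigma$. If first $\ka(0)\to0$ and then $t\to0$, both $tu$ and $t\sigma$ tend to $p/(1-p)$. Thus any admissible $\lambda$ satisfies $\frac{1-\lambda/n}{1-p}+\frac1{p+1}\geq0$, that is, $\lambda\leq2n/(p+1)$.
\end{proof}

The remaining case of Corollary \ref{dichotomy} follows from the same equations.

\begin{proposition}\label{zero}
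If $f$ is $0$-convex and $p>0$, then $Q+F/t>F^2/\ka_1$.
\end{proposition}

\begin{proof}
For $\theta=1$ we have
\[
R_u+R_S=(p+1)\Big(F^2+\sum_{k>1}V_k^2\Big)+\frac{(p+1-2w_1)^2}pV_1^2>0.
\]
Propositions \ref{evu} and \ref{evS}(b) then give $\cD(u-\tilde S)>(u-S)^2+\frac1p(u+pS-2\sigma)^2$. This excludes a first zero of $u-S+1/t$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We use the following existence result. \emph{Suppose $f_*$ is concave, and either $f_*$ vanishes on $\partial\Gamma_+$, or $p=1$ and $f$ is concave. Then every smooth, closed, strictly convex hypersurface generates a unique smooth, strictly convex solution of \eqref{flow}, which exists until it shrinks to a point.} Indeed, under these hypotheses the polar hypersurface expands with speed $f_*^{-p}$ to an equator \cite[Theorem 1.4]{MS}, and the polars of that flow solve \eqref{flow} \cite[Section 4]{Ge}. We also use the avoidance principle and continuous dependence on smooth initial data.

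Throughout, $\beta=-q\in(0,1]$. To build speeds, put
\[
z_i=\ka_i^{-\beta},\quad A=\frac1{n-1}\sum z_i,\quad B=\Big(\sum z_i^{-1}\Big)^{-1},\quad G_\delta=\Big(\frac1A+\frac\delta B\Big)^{-1}\quad(\delta>0).
\]
As functions of $z$, both $B$ and $G_\delta$ are symmetric, $1$-homogeneous, strictly monotone and concave, and they vanish on $\partial\Gamma_+$. Moreover $G_\delta\leq A$. Suppose $f^{-\beta}$ is a smooth combination of these functions with positive summable coefficients. Then $f$ is a $q$-convex curvature function and $f_*$ vanishes on $\partial\Gamma_+$, so the existence result applies for all $p$.

\subsection*{Symmetric solutions}
Fix $1\leq m\leq n-1$, and write points of $\R^{n+2}$ as $(X,Y,Z)\in\R^{m+1}\times\R^{n-m}\times\R$. We consider solutions in $\{Z>0\}$ that are invariant under $O(m+1)\times O(n-m)$. They enclose regions $\{Z\geq h_{K_t}(X,Y)\}$, where $h_{K_t}$ is the support function of an invariant convex body $K_t\subset\R^{n+1}$. The bodies $K_t$ increase with $t$, and the solution exists as long as they stay bounded.

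Let $k(t)$ and $l(t)$ be the radii of $K_t$ in the two factors, and let $\cE(a,b)$ be the invariant ellipsoid with radii $a$ and $b$. Symmetry and convexity give
\begin{equation}\label{john}
\cE(k/2,l/2)\subset K_t\subset\cE(\sqrt2k,\sqrt2l).
\end{equation}
Points of the solution with $Y=0$ have distance $\rho=\arctan k$ from the equator $\{Z=0\}$. By symmetry they move along meridians, and $\nabla F=0$ there. So at these points
\begin{equation}\label{waist}
F=\rho',\qquad u=\rho''/\rho'.
\end{equation}

\subsection*{Powers $p\geq1$}
Define
\[
\omega(\lambda)=f(\lambda,\dots,\lambda,\lambda^{-1},\dots,\lambda^{-1}),\qquad0<\lambda\leq1,
\]
with $m$ entries equal to $\lambda$. Monotonicity and homogeneity give $\omega(\lambda)\leq(\mu/\lambda)\omega(\mu)$ for $\lambda\leq\mu$.

For $a\leq b$, the ellipsoid $\cE(a,b)$ corresponds to the hypersurface $Z^2=a^2|X|^2+b^2|Y|^2$. On it we may write $(1+a^2)|X|^2=\cos^2\vartheta$ and $(1+b^2)|Y|^2=\sin^2\vartheta$. The unit normal is $(a^2X,b^2Y,-Z)/y$, where
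\[
y^2=a^2\cos^2\vartheta+b^2\sin^2\vartheta\geq a^2.
\]
Differentiating it gives the principal curvatures
\begin{equation}\label{ellcurv}
\frac{a^2}y\ \ (m\text{ times}),\qquad\frac{b^2}y\ \ (n-m-1\text{ times}),\qquad\frac{a^2b^2}{y^3}.
\end{equation}
If $a$ and $b$ depend on time, the inward normal speed is
\begin{equation}\label{ellspeed}
\frac1y\Big(\frac{aa'}{1+a^2}\cos^2\vartheta+\frac{bb'}{1+b^2}\sin^2\vartheta\Big).
\end{equation}

Take $a=Lv(t)$ and $b=L\sqrt{1+v(t)^2}$, with $L\leq1/\sqrt2$, $0<v\leq1$ and $v'\geq0$. Then \eqref{ellspeed} is at least $aa'/(2y)$. On the other hand, \eqref{ellcurv} and $p\geq1$ give $F\leq(a/y)(2L\omega(v))^p$. Consequently
\begin{equation}\label{outer}
\cE\big(Lv,L\sqrt{1+v^2}\big)\text{ is an outer barrier for $K_t$ if }Lv'\geq2\big(2L\omega(v)\big)^p.
\end{equation}

The next lemma shows that a large drop of $\omega$ forces the solution to slow down.

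\begin{lemma}\label{drop}
Let $p\geq1$, and let $0<\lambda<\mu\leq1$ satisfy $\omega(\lambda)\geq10^7\omega(\mu)$. Suppose $l_1=l(t_0)\leq\frac12$ and $k_1=k(t_0)=\lambda l_1$, and put
\[
\Delta=\frac{l_1\mu}{4(6l_1\omega(\mu))^p}.
\]
Then the solution exists on $[t_0,t_0+\Delta]$, and $u<-1/\Delta$ somewhere in this interval.
\end{lemma}

\begin{proof}
The hypothesis implies $\lambda\leq10^{-7}\mu$. Apply \eqref{john} and \eqref{outer} with $L=\sqrt2l_1$ and with $v$ increasing linearly from $\mu/2$ to $\mu$ on $[t_0,t_0+\Delta]$. This is allowed because $\omega(v)\leq2\omega(\mu)$. We obtain existence and
\begin{equation}\label{upper}
\rho(t_0+\Delta)\leq\sqrt2\,l_1\mu.
\end{equation}

For an inner barrier, let $\Phi=(2^{-10}l_1\omega(\lambda))^p$, so that $\Phi\Delta\geq400\,l_1\mu$. Put
\[
\eta=\frac\Phi{2k_1},\qquad a=\frac{k_1}2e^{\eta(t-t_0)},\qquad b=\frac{l_1}2e^{-\eta(t-t_0)},\qquad0\leq t-t_0\leq\Delta_1=\frac{\log4}\eta.
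\]
Then $a\leq2k_1$, $a\leq b$, and $\Delta_1\leq3k_1/\Phi\leq\Delta/2$. The speed \eqref{ellspeed} is at most $\eta(3a^2-y^2)/(2y)$. This is negative for $y>2a$ and is always at most $\eta a\leq\Phi$. Where $y\leq2a$, the first $m$ curvatures in \eqref{ellcurv} are at least $l_1\lambda/4$, and the others are at least $b^2/(8a)\geq2^{-10}l_1/\lambda$. There $F\geq\Phi$. So $\cE(a,b)$ is an inner barrier, and $k(t_0+\Delta_1)\geq2k_1$.

Thus $\rho$ grows by at least $k_1/2$ on $[t_0,t_0+\Delta_1]$, and $\rho'\geq\Phi/6$ at some time in that interval. If $u\geq-1/\Delta$ on $[t_0,t_0+\Delta]$, then \eqref{waist} gives $\rho'\geq\Phi/18$ on $[t_0+\Delta/2,t_0+\Delta]$. Hence $\rho(t_0+\Delta)\geq\Phi\Delta/36>10\,l_1\mu$, contradicting \eqref{upper}.
\end{proof}

The slowdown can be postponed to any time.

\begin{lemma}\label{wait}
Let $p\geq1$ and $\int_0^1\omega^{-1}=\infty$. For each $t_0>0$ there is $l_0>0$ such that, for every $\lambda\in(0,1)$, some symmetric solution satisfies $l_0\leq l(t_0)\leq\frac12$ and $k(t_0)=\lambda l(t_0)$.
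\end{lemma}

\begin{proof}
Choose $l_0$ so small that the round solution starting from $\cE(l_0,l_0)$ has $l(t_0)\leq\frac12$. This is possible because $l'=(1+l^2)\omega(1)^pl^p$ and $p\geq1$. By comparison, the solutions starting from $\cE(\ep l_0,l_0)$, $0<\ep\leq1$, exist on $[0,t_0]$ and have $l_0\leq l(t_0)\leq\frac12$.

The ratio $k(t_0)/l(t_0)$ is continuous in $\ep$ and equals $1$ for $\ep=1$. By H\"older's inequality, $\int_0^1\omega^{-p}=\infty$. So the solution of $l_0v'=2(2l_0\omega(v))^p$ with $v(0)=\ep$ satisfies $v(t_0)\to0$ as $\ep\to0$. By \eqref{outer} the ratio tends to $0$ as well, so it takes every value in $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(i) and (ii)]
Take $m=1$. It suffices to find the required value of $u$ at some time $t\geq t_0$, since we may then restart the solution at time $t-t_0$.

(i) Define $c_1=1$, $\delta_j=\exp(-jc_j^{-1/\beta})$ and $c_{j+1}=\delta_j^2$. Then $c_{j+1}\leq c_j/2$, and $\delta_j$ decreases to $0$. Let
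\[
f^{-\beta}=\sum_jc_jG_{\delta_j}=A\,\gamma(B/A),\qquad\gamma(\zeta)=\sum_j\frac{c_j\zeta}{\zeta+\delta_j}.
\]
The function $\gamma$ is holomorphic for $\operatorname{Re}\zeta>0$, so $f$ is smooth. Since $\gamma$ is increasing and concave, $\omega(\lambda)$ is comparable to $\lambda\gamma(\lambda^{2\beta})^{-1/\beta}$, with constants depending only on $n$ and $\beta$.

On $[\delta_j,1]$ we have $\gamma\geq c_j/2$. Hence $\int_0^1\gamma^{1/\beta}\,d\zeta/\zeta\geq2^{-1/\beta}j$ for all $j$, and $\int_0^1\omega^{-1}=\infty$. On the other hand $\gamma(\delta_j^3)\leq4\delta_j^2$, so $\omega(\lambda)\to\infty$ along $\lambda^{2\beta}=\delta_j^3$. We can therefore choose $\mu$ arbitrarily small with $\omega(\mu)\geq1$, and then $\lambda<\mu$ with $\omega(\lambda)\geq10^7\omega(\mu)$. Lemmas \ref{drop} and \ref{wait} give a point with $t\geq t_0$ and $u<-1/\Delta$, where $\Delta\leq l_0^{1-p}\mu$. As $l_0$ does not depend on $\mu$, this proves (i).

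(ii) The power mean is concave and inverse concave, so the existence result applies. Here
\[
\omega(\lambda)^{-\beta}=\frac{\lambda^{-\beta}+(n-1)\lambda^\beta}n.
\]
Thus $\int_0^1\omega^{-1}=\infty$, $\omega(1)=1$, and $\omega(n^{-1/(2\beta)})\geq(\sqrt n/2)^{1/\beta}$. For large $n$ both lemmas apply with $\mu=1$, and $\Delta=1/24$.
\end{proof}

\subsection*{Powers $p<1$}
Lemma \ref{pinch} now rules out a long wait, so we compare the solution with a self-similar profile to higher accuracy.

\begin{proof}[Proof of Theorem \ref{counter}(iii)]
Here $\beta>\frac12$. Take $m=n-1$, and define
\[
f_\ep^{-\beta}=B+\ep^{2\beta}G_{\ep^{4\beta}},\qquad\hat f_\ep(a,b)=\ep f_\ep(\ep a,\dots,\ep a,b/\ep).
\]
Put $\hat f(a,b)=(a^{-\beta}+b^{-\beta})^{-1/\beta}$ and $c_\ep=(1+\ep^{2\beta})^{-1/\beta}$. The definitions, with $B\leq z_n$ and $G_\delta\leq A$, give
\begin{equation}\label{limit}
\hat f_\ep\geq c_\ep\hat f,\qquad\hat f_\ep\to\hat f\ \text{ locally uniformly on $(0,\infty)^2$ as }\ep\to0.
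\end{equation}
Also $f_\ep(1,\dots,1)\leq n^{1/\beta}$.

Let $\mathbf e=(\sin\vartheta,-\cos\vartheta)$ and $\mathbf n\in\Sph^{n-1}$. The normal and position of a symmetric solution have the form
\[
\nu=\frac{(R\mathbf n,\mathbf e)}{\sqrt{1+R^2}},\qquad x=\frac{(\mathbf n,-R\mathbf e-R_\vartheta\mathbf e_\vartheta)}{\sqrt{1+R^2+R_\vartheta^2}}.
\]
Here $R(\vartheta,t)/\cos\vartheta$ is the radius of the slice of $K_t$ at $Y=\tan\vartheta$. So $R$ is smooth and positive for $|\vartheta|<\arctan l(t)$, vanishes continuously at the endpoints, and has $R(0,t)=k(t)$. Put $W^2=1+R_\vartheta^2/(1+R^2)$. Differentiating $\nu$ and $x$ shows that the principal curvatures are $RW$, with multiplicity $n-1$, and $W^3/(-R_{\vartheta\vartheta}-R)$. Since $F=\langle x,\partial_t\nu\rangle$, the flow with speed $f_\ep^p$ becomes
\begin{equation}\label{profile}
R_t=(1+R^2)\,W\,f_\ep\Big(RW,\dots,RW,\frac{W^3}{-R_{\vartheta\vartheta}-R}\Big)^p.
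\end{equation}

Let $\psi$ solve $\psi''+\psi=-\psi^{-1/p}$ with $\psi(0)=1$ and $\psi'(0)=0$. It is even and concave on its maximal interval $(-\vartheta_0,\vartheta_0)$ and tends to $0$ at the ends. Comparison with $\cos\vartheta$ shows $\vartheta_0<\pi/2$. Start the flow from $K_0=\cE(\ep^2,\tan\vartheta_0+\ep)$, and put
\[
s=\ep^{-1-p}t,\qquad v=((p+1)s)^{\frac1{p+1}}.
\]
By comparison with round solutions, the flow exists on any bounded $s$-interval when $\ep$ is small, and there $l\to\tan\vartheta_0$ uniformly as $\ep\to0$.

Suppose \eqref{andrews} holds for all of these solutions. By \eqref{waist}, $t^{p/(p+1)}\rho'$ is then nondecreasing, so $\rho$ is convex in $v$. Hence
\[
\hat\rho(v)=\limsup_{\ep\to0}\ep^{-1}\rho
\]
is convex on $(0,\infty)$. We bound it from both sides.

\emph{Lower bound.} Since $p<1$, the equation $\lambda_-'=\hat f(\lambda_-,1/\lambda_-)^p$ has a solution with $\lambda_-(0)=0$ that is positive for $s>0$. It is given by
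\[
s=\int_0^{\lambda_-}(r^\beta+r^{-\beta})^{p/\beta}\,dr.
\]
The integrand is $r^p+O(r^{p-2\beta})$ at infinity, and $2\beta>1$. Thus $v^{p+1}=\lambda_-^{p+1}+o(\lambda_-^p)$, that is,
\begin{equation}\label{asymp}
v-\lambda_-\to0\qquad(v\to\infty).
\end{equation}
We claim that $R>\ep\lambda\psi$ on $[-\vartheta_0,\vartheta_0]$, where $\lambda=\lambda_-(c_\ep^ps)$. This holds initially and at $\pm\vartheta_0$. At a first point of contact we have $0<-R_{\vartheta\vartheta}-R\leq\ep\lambda\psi^{-1/p}$. By \eqref{limit}, \eqref{profile} and $\psi\geq\psi^{1/p}$,
\[
R_t>\ep^{-p}\hat f_\ep(\lambda\psi,\psi^{1/p}/\lambda)^p\geq\ep^{-p}c_\ep^p\,\psi\,\hat f(\lambda,1/\lambda)^p=\partial_t(\ep\lambda\psi),
\]
which is impossible. Therefore $\hat\rho\geq\lambda_-$.

\emph{Upper bound.} For $0<\delta<\frac15$ let $\psi_\delta(\vartheta)=\psi((1-\delta)\vartheta)$. On a compact interval containing $[-\vartheta_0,\vartheta_0]$ in its interior, this function is smooth and satisfies
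\[
\psi_\delta\geq m_\delta>0,\qquad-\psi_\delta''-\psi_\delta\geq(1-4\delta)\psi_\delta^{-1/p}.
\]
Fix a compact $s$-interval and a positive smooth function $\lambda(s)$ on it. For $R=\ep\lambda\psi_\delta$ we have $W\to1$ uniformly as $\ep\to0$. By \eqref{limit} and $\hat f(a,b)\leq\min\{a,b\}$, the right side of \eqref{profile} is then at most
\[
(1+o(1))\,\ep^{-p}\psi_\delta\min\big\{\lambda^p/m_\delta,\ ((1-4\delta)\lambda)^{-p}\big\}.
\]
So $\ep\lambda\psi_\delta$ is a strict supersolution for small $\ep$ if $\lambda$ solves either $\lambda'=2\lambda^p/m_\delta$ or $\lambda'=((1-5\delta)\lambda)^{-p}$ with $\lambda(0)>0$. It exceeds our solution initially and where the latter vanishes, and hence everywhere. Let $\ep\to0$ and then $\lambda(0)\to0$. For the second equation, also let $\delta\to0$. This gives
\begin{equation}\label{final}
\hat\rho(v)\leq\min\big\{Cv^{\frac{1+p}{1-p}},\ v\big\}.
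\end{equation}

The function $\hat\rho(v)-v$ is convex and nonpositive on $(0,\infty)$, so it is nonincreasing. By \eqref{asymp} and the lower bound, it tends to $0$ at infinity. Hence $\hat\rho(v)=v$ for all $v$, which contradicts \eqref{final} for small $v$. So \eqref{andrews} fails for some $f_\ep$.
\end{proof}

\end{document}
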